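\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title[Indistinguishable asymptotic pairs in every dimension]{A characterization of indistinguishable asymptotic pairs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

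\begin{document}

\begin{abstract}
We determine all indistinguishable asymptotic pairs on $\ZZ^d$, with no assumption on the alphabet, the difference set or recurrence. They are obtained from limits of characteristic Sturmian pairs by sliding block codes along the cosets of a subgroup. In particular, we prove a conjecture of Barbieri and Labb\'e on pairs satisfying the flip condition. More generally, on every abelian group the indistinguishable pairs are the codings of cyclically ordered subgroups, while this fails on $\ZZ\times S_3$. As an application, we show that pattern complexity on connected supports characterizes Sturmian configurations among uniformly recurrent ones in dimension two, and in no higher dimension. The main tool is the structure of minimum cuts in an Eulerian graph.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$ and a vector $\alpha\in(0,1)^d$ which is \define{totally irrational}, meaning that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\QQ$. The formulas
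\begin{equation}\label{eq:sturmian}
c_\alpha(n)=\sum_{i=1}^d\big(\lfloor n\cdot\alpha+\alpha_i\rfloor-\lfloor n\cdot\alpha\rfloor\big),
\qquad
c'_\alpha(n)=\sum_{i=1}^d\big(\lceil n\cdot\alpha+\alpha_i\rceil-\lceil n\cdot\alpha\rceil\big)
\end{equation}
define two configurations in $\{0,\dots,d\}^{\ZZ^d}$, which we call the \define{characteristic Sturmian pair} of slope $\alpha$. They code two discrete hyperplanes that differ by one cube, and they disagree exactly on
\[F_d=\{0,-e_1,\dots,-e_d\}.\]
A \define{limit Sturmian pair} is a pointwise limit of characteristic Sturmian pairs. A \define{Sturmian configuration} is an element of the orbit closure of some $c_\alpha$. Equivalently, it is given by one of the formulas \eqref{eq:sturmian} after a real constant is added to $n\cdot\alpha$.

Let $\Sigma$ be a finite alphabet and $\Gamma$ a group. A pair of configurations $x,y\in\Sigma^\Gamma$ is \define{asymptotic} if its \define{difference set} $F=\{n:x_n\neq y_n\}$ is finite, and \define{non-trivial} if $F\neq\varnothing$. An asymptotic pair is \define{indistinguishable} if changing $x$ into $y$ creates as many occurrences of each finite pattern as it destroys. The notion comes from the study of Gibbs specifications in \cite{BGMMT}.

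Barbieri, Labb\'e and Starosta \cite{BLS} classified these pairs on $\ZZ$. The binary pairs which exchange $10$ and $01$ on $F_1$ are the limit Sturmian pairs, and all others come from them by substitutions and shifts. Their reduction uses return words, which are specific to dimension one.

The strongest result known to us on $\ZZ^d$ is due to Barbieri and Labb\'e \cite{BL}. A pair $x,y\in\{0,\dots,d\}^{\ZZ^d}$ satisfies the \define{flip condition} if its difference set is $F_d$, every symbol occurs in $x|_{F_d}$, $x_0=0$, and $y_n=x_n-1\bmod(d+1)$ for $n\in F_d$. By \cite[Theorem B]{BL}, a \emph{uniformly recurrent} indistinguishable pair \emph{satisfying the flip condition} is a characteristic Sturmian pair. We remove both hypotheses. Below, a map on configurations is \define{local} if it depends on finitely many coordinates.

\begin{maintheorem}\label{thm:Zd}
A non-trivial asymptotic pair $x,y\in\Sigma^{\ZZ^d}$ is indistinguishable if and only if there exist $1\leq r\leq d$, an injective homomorphism $\iota\colon\ZZ^r\to\ZZ^d$, a limit Sturmian pair $(c,c')$ on $\ZZ^r$ and local maps $\Phi_m\colon\{0,\dots,r\}^{\ZZ^r}\to\Sigma$ such that
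\[
x_{m+\iota(n)}=\Phi_m(\sigma^nc)\quad\text{and}\quad y_{m+\iota(n)}=\Phi_m(\sigma^nc')
\qquad\text{for all }m\in\ZZ^d,\ n\in\ZZ^r.
\]
For such a pair, $x$ is uniformly recurrent if and only if one can take $r=d$ and $(c,c')=(c_\alpha,c'_\alpha)$ with $\alpha$ totally irrational.
\end{maintheorem}

Only one $m$ in each coset of $\iota(\ZZ^r)$ is needed, and the proof gives constant maps $\Phi_m$ on the cosets which miss $F$. Theorem~\ref{thm:Zd} is the counterpart in every dimension of \cite[Theorem C]{BLS}, with sliding block codes along cosets in place of substitutions. In this form it answers the question, raised in \cite{BL}, of whether all indistinguishable pairs on $\ZZ^d$ can be derived from limit Sturmian pairs. Under the flip condition no recoding is needed, as was conjectured in \cite{BL}.

\begin{maintheorem}\label{thm:flip}
A pair $x,y\in\{0,\dots,d\}^{\ZZ^d}$ is an indistinguishable asymptotic pair satisfying the flip condition if and only if it is a limit Sturmian pair.
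\end{maintheorem}

Both theorems are deduced in Section~\ref{sec:Zd} from a statement about arbitrary abelian groups. The pair $(c_\alpha,c'_\alpha)$ is obtained by placing $\ZZ^d$ on a circle and reading the right-continuous and the left-continuous version of one step function. More generally, one can give a subgroup of $\Gamma$ an invariant cyclic order and read the two versions of a step function on each of its cosets. We then say that the pair has a \define{closed trail}, see Definition~\ref{def:trail}.

\begin{maintheorem}\label{thm:abelian}
Let $\Gamma$ be an abelian group. An asymptotic pair $x,y\in\Sigma^\Gamma$ is indistinguishable if and only if it has a closed trail.
\end{maintheorem}

Theorem~\ref{thm:abelian} is proved in Section~\ref{sec:abelian}. Draw an edge from $\sigma^ny$ to $\sigma^nx$ for each $n\in\Gamma$. Indistinguishability says that every clopen set is entered and left by equally many edges. Conditions of this kind produce Euler tours in graph-like continua \cite{EGP}, but we need a tour which is invariant under translation. We obtain it from the minimum cuts. The uncrossing of minimum cuts goes back to the cactus theorem of Dinits, Karzanov and Lomonosov \cite{DKL}. For its use with group actions, see Dunwoody \cite{Du} and Evangelidou and Papasoglu \cite{EP}. We prove all that we need of it.

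Commutativity cannot be dropped: in Section~\ref{sec:nonabelian} we show that Theorem~\ref{thm:abelian} fails for $\ZZ\times S_3$. We do not obtain a classification for non-abelian groups.

Our last two results, proved in Section~\ref{sec:complexity}, concern the set $\Lcal_S(w)$ of patterns with support $S$ that occur in a configuration $w$. A pair satisfying the flip condition is indistinguishable exactly when both of its members have $\#(F_d-S)$ patterns on each connected support $S$ \cite[Theorem A]{BL}. We give a version for any difference set, in which the existence of the pair is part of the conclusion.

\begin{maintheorem}\label{thm:complexity}
Let $w\in\Sigma^{\ZZ^d}$ be uniformly recurrent and let $F\subseteq\ZZ^d$ be finite and nonempty. The orbit closure of $w$ contains an indistinguishable asymptotic pair with difference set $F$ if and only if there is a finite set $S_0$ such that $\#\Lcal_S(w)=\#(F-S)$ for every finite $S\supseteq S_0$.
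\end{maintheorem}

Question 1 of \cite{BL} asks whether the characterization of Sturmian sequences by the complexity $n+1$ \cite{MH,CH} extends to single uniformly recurrent configurations on $\ZZ^d$. The answer depends on $d$.

\begin{maintheorem}\label{thm:MH}
Let $d\geq2$ and let $w\in\{0,\dots,d\}^{\ZZ^d}$ be uniformly recurrent with
\begin{equation}\label{eq:complexity}
\#\Lcal_S(w)=\#(F_d-S)\quad\text{for every nonempty finite connected }S\subseteq\ZZ^d.
\end{equation}
If $d=2$, or if the orbit closure of $w$ has no non-trivial finite factor, then $w$ is Sturmian up to a permutation of the symbols. For every $d\geq3$ there is a uniformly recurrent $w$ satisfying \eqref{eq:complexity} for which this conclusion fails.
\end{maintheorem}

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:nonabelian}, the group $\Gamma$ is abelian. It acts on the compact space $\Sigma^\Gamma$ by $(\sigma^nx)_m=x_{n+m}$. A \define{pattern} is a map $p\colon S\to\Sigma$ with $S\subseteq\Gamma$ finite, and it \define{occurs} in $x$ at $n$ if $\sigma^nx|_S=p$. A subset of $\Gamma$ is \define{syndetic} if finitely many of its translates cover $\Gamma$. A configuration is \define{uniformly recurrent} if each of its patterns occurs on a syndetic set, or equivalently if its orbit closure is minimal. Connectedness in $\ZZ^d$ refers to nearest neighbours.

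Given an asymptotic pair $(x,y)$ and a local map $f\colon\Sigma^\Gamma\to\ZZ$, put
\[\partial f(n)=f(\sigma^nx)-f(\sigma^ny).\]
If $f$ depends only on the coordinates in $S$, then $\partial f$ vanishes outside $F-S$. For a clopen set $U$ we write $\partial U$ for $\partial\ind{U}$. Local maps are linear combinations of indicators of cylinders, so $(x,y)$ is indistinguishable if and only if
\begin{equation}\label{eq:balanced}
\sum_{n\in\Gamma}\partial f(n)=0\quad\text{for every local }f\colon\Sigma^\Gamma\to\ZZ.
\end{equation}
In that case the same patterns occur in $x$ and in $y$.

\subsection{Step pairs and trails}

By an \define{ordered group} we mean an abelian group $G$ with a translation-invariant total order. Such a group is torsion-free. An element $z>0$ is an \define{order unit} if the intervals $[kz,(k+1)z)$, $k\in\ZZ$, cover $G$. We then set $\lfloor g\rfloor=k$ on $[kz,(k+1)z)$ and $\lceil g\rceil=-\lfloor-g\rfloor$. The quotient $G/\ZZ z$ is cyclically ordered. By a theorem of Rieger every cyclically ordered abelian group arises in this way \cite{Fu}, and we work directly with $G$.

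\begin{definition}
Let $u,v$ be maps on a totally ordered set. A \define{break} is a point $t$ with $u(t)\neq v(t)$. We call $(u,v)$ a \define{step pair} if every bounded interval contains finitely many breaks and
\[u(s)=v(t)\quad\text{whenever $s<t$ and the open interval $(s,t)$ contains no break.}\]
\end{definition}

For such $s$ and $t$, it follows that $u$ on $[s,t)$ and $v$ on $(s,t]$ take one and the same value.

\begin{definition}\label{def:trail}
A \define{trail} of an asymptotic pair $x,y\in\Sigma^\Gamma$ is a homomorphism $\pi$ from an ordered group $G$ to $\Gamma$ such that, for every $m\in\Gamma$, the maps
\[u_m(g)=x_{m+\pi(g)},\qquad v_m(g)=y_{m+\pi(g)}\]
form a step pair on $G$. The trail is \define{open} if $\pi$ is injective, and \define{closed} if $\ker\pi$ is generated by an order unit, which we denote by $z$.
\end{definition}

For example, the zero map $\ZZ\to\Gamma$ is a closed trail if and only if $x=y$.

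\begin{lemma}\label{lem:local}
Let $\pi$ be a trail of $(x,y)$, let $f$ be a local map with values in any set, and let $m\in\Gamma$. Then $u(g)=f(\sigma^{m+\pi(g)}x)$ and $v(g)=f(\sigma^{m+\pi(g)}y)$ form a step pair.
\end{lemma}

\begin{proof}
Let $f$ depend on the coordinates in the finite set $S$, and let $T$ be the union of the sets of breaks of $(u_{m+n},v_{m+n})$ for $n\in S$. All breaks of $(u,v)$ lie in $T$. Given $s<t$, list $s$, the points of $T\cap(s,t)$, and $t$ as $t_0<\dots<t_k$. Then $u(t_j)=v(t_{j+1})$ for $0\leq j<k$. If $(u,v)$ has no break in $(s,t)$, then also $v(t_j)=u(t_j)$ for $0<j<k$, and so $u(s)=v(t)$.
\end{proof}

\begin{proposition}\label{prop:easy}
An asymptotic pair with a closed trail is indistinguishable.
\end{proposition}

\begin{proof}
The trail $\pi$ maps $[0,z)$ bijectively onto $H=\pi(G)$. Take $u,v$ as in Lemma~\ref{lem:local}, with $f$ integer-valued. If there is no break, then $\partial f$ vanishes on $m+H$. Otherwise let $t_0<\dots<t_{k-1}$ be the breaks in $[0,z)$ and let $t_k=t_0+z$. Then
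\[\sum_{n\in m+H}\partial f(n)=\sum_{j<k}\big(u(t_j)-v(t_j)\big)=\sum_{j<k}\big(v(t_{j+1})-v(t_j)\big)=0.\]
Summing over the cosets of $H$ gives \eqref{eq:balanced}.
\end{proof}

\section{Indistinguishable asymptotic pairs on abelian groups}\label{sec:abelian}

In this section we prove Theorem~\ref{thm:abelian}. We first use minimum cuts to build a trail, which may be open. We then show that open trails can be prolonged until they close up. In the first two subsections, $(x,y)$ is a fixed non-trivial indistinguishable asymptotic pair.

\subsection{Minimum cuts}

We regard $n\in\Gamma$ as an \define{edge} with ends $\sigma^ny$ and $\sigma^nx$. The first lemma isolates a connected component.

\begin{lemma}\label{lem:component}
There is a subgroup $H\leq\Gamma$ with the following property. If $X$ is the closure of $\{\sigma^hx,\sigma^hy:h\in H\}$ and $U$ is a clopen subset of $X$, then
\begin{enumerate}
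\item the function $\partial U$ on $H$ has finite support and sum zero;
\item it vanishes identically only if $U=\varnothing$ or $U=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clopen sets $N\subseteq\Sigma^\Gamma$ with $\partial N=0$ on $\Gamma$ form a shift-invariant Boolean algebra $\Ncal$. Declare $m$ and $n$ equivalent if $\sigma^mx$ and $\sigma^nx$ lie in the same members of $\Ncal$. This relation is translation-invariant, so its classes are the cosets of a subgroup $H$. Each member of $\Ncal$ contains $X$ or is disjoint from it.

Write $U=V\cap X$ with $V$ clopen in $\Sigma^\Gamma$. As $\partial V$ has finite support, some $N\in\Ncal$ contains $x$ but contains no $\sigma^nx$ with $n\notin H$ and $\partial V(n)\neq0$. Then $\partial(V\cap N)$ equals $\partial U$ on $H$ and is zero elsewhere. So (1) follows from \eqref{eq:balanced}. If $\partial U=0$ on $H$, then $V\cap N\in\Ncal$, and (2) follows because $U=V\cap N\cap X$.
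\end{proof}

Until the end of Subsection~\ref{sec:build} we only consider edges in $H$, and for continuous $f\colon X\to\ZZ$ we view $\partial f$ as a function on $H$. Put $\|\partial f\|=\sum_{h\in H}|\partial f(h)|$. Let $\kappa>0$ be the minimum of $\|\partial U\|$ over the clopen sets $\varnothing\neq U\subsetneq X$, and call $U$ \define{tight} if $\|\partial U\|=\kappa$. Complements and $H$-translates of tight sets are tight.

\begin{lemma}\label{lem:nested}
If two tight sets $U,V$ both contain $x$ and omit $y$, then one contains the other.
\end{lemma}

\begin{proof}
The indicators of $U\setminus V$ and $V\setminus U$ are the positive and negative parts of $\ind{U}-\ind{V}$. Hence, for every $h\in H$,
\[|\partial(U\setminus V)(h)|+|\partial(V\setminus U)(h)|=|\partial U(h)-\partial V(h)|\leq|\partial U(h)|+|\partial V(h)|.\]
At $h=0$ this reads $0\leq2$. Thus $\|\partial(U\setminus V)\|+\|\partial(V\setminus U)\|\leq2\kappa-2$, and one of the two sets is empty.
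\end{proof}

\begin{lemma}\label{lem:tight}
There are a finite subgroup $P\leq H$, a tight set $U$ and $a,b\in H$ such that $\partial U=\ind{a+P}-\ind{b+P}$. In particular $\kappa=2\#P$.
\end{lemma}

\begin{proof}
Take a tight set $U$ and put $U_h=\sigma^{-h}U$. The sets $A=\{\partial U=1\}$ and $B=\{\partial U=-1\}$ both have $\kappa/2$ elements. Fix $a\in A$ and $b\in B$. Lemma~\ref{lem:nested} applies to $U_a$ and $X\setminus U_b$, so $U_a\cap U_b=\varnothing$ or $U_a\cup U_b=X$. In the second case we replace $U$ by its complement and exchange $a$ and $b$. We may therefore assume that $U_a\cap U_b=\varnothing$.

Let $a'\in A$. The sets $U_a$ and $U_{a'}$ are nested, again by Lemma~\ref{lem:nested}. Suppose that they differ. Then $U\subsetneq U_g$ for one of $g=\pm(a'-a)$, so the sets $U_{jg}$ increase strictly with $j$ and $g$ has infinite order. For all $j\geq0$ we have
\[x\in U_{a+jg},\qquad y\in U_{b+jg},\qquad U_{a+jg}\cap U_{b+jg}=\sigma^{-jg}(U_a\cap U_b)=\varnothing.\]
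Thus $a+jg\in A$ for all $j\geq0$, although $A$ is finite.

It follows that $A\subseteq a+P$, where $P=\{h\in H:U_h=U\}$. Both $A$ and $B$ are $P$-invariant and they have the same size. Hence $A=a+P$ and $B=b+P$.
\end{proof}

\subsection{Minimum cuts yield a trail}\label{sec:build}

Fix $P$ as in Lemma~\ref{lem:tight}. For $h\in H$ put $\tau_hf=f\circ\sigma^{-h}$, so that $\partial(\tau_hf)(n)=\partial f(n-h)$.

\begin{lemma}\label{lem:twovalues}
Let $f\colon X\to\ZZ$ be continuous with $\partial f=\ind{A}-\ind{B}$, where $A,B\in H/P$. If $A=B$, then $f$ is constant. Otherwise $f-\min f$ is the indicator of a tight set. In both cases $f$ is $P$-invariant.
\end{lemma}

\begin{proof}
We have $\|\partial f\|=\sum_{j\in\ZZ}\|\partial\{f>j\}\|$, and each $j$ with $\min f\leq j<\max f$ contributes at least $\kappa$. As $\|\partial f\|$ is $0$ or $\kappa$, the first two claims follow. For $p\in P$ we have $\partial(\tau_pf-f)=0$, so $\tau_pf-f$ is constant. The constant is zero because $\tau_pf$ and $f$ have the same maximum.
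\end{proof}

Let $G$ be the set of continuous maps $f\colon X\to\ZZ$ such that
\[\partial f=\ind{P}-\ind{\rho(f)}\quad\text{for some coset }\rho(f)\in H/P.\]
The coset $\rho(f)$ is determined by $f$. As the elements of $G$ are $P$-invariant, we may define
\[f\oplus f'=f+\tau_{\rho(f)}f'.\]

\begin{lemma}\label{lem:group}
With the law $\oplus$ and the pointwise order, $G$ is an ordered group. The constant $1$ is an order unit and generates the kernel of the homomorphism $\rho\colon G\to H/P$. Moreover, $G$ has an element strictly between $0$ and $1$.
\end{lemma}

\begin{proof}
We have $\partial(f\oplus f')=\ind{P}-\ind{\rho(f)+\rho(f')}$. The law is associative, has identity $0$, and the inverse of $f$ is $-\tau_{-\rho(f)}f$. So $G$ is a group and $\rho$ is a homomorphism. By Lemma~\ref{lem:twovalues} its kernel consists of the constants, which are central.

The elements $f\oplus f'$ and $f'\oplus f$ have the same image under $\rho$, so they differ by a constant, namely
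\[\omega(f,f')=(f-\tau_{\rho(f')}f)-(f'-\tau_{\rho(f)}f').\]
This is the commutator of $f$ and $f'$. Since commutators are central, $\omega(\cdot,f')$ is a homomorphism $G\to\ZZ$. It is bounded by $2$ by Lemma~\ref{lem:twovalues}, so it is zero and $G$ is abelian.

For $f,f'\in G$ we have
\begin{equation}\label{eq:difference}
\partial(f'-f)=\ind{\rho(f)}-\ind{\rho(f')}.
\end{equation}
Thus the values of $f'-f$ lie among two consecutive integers, and $f\leq f'$ or $f'\leq f$. The order is clearly invariant under $f\mapsto f''\oplus f$. As elements of $G$ are bounded, $1$ is an order unit. Finally, Lemma~\ref{lem:tight} gives the element $\tau_{-a}\ind{U}$ between $0$ and $1$.
\end{proof}

Let $L\leq H$ be the union of the cosets $\rho(f)$, $f\in G$. The next lemma says that $G$ does not distinguish between the edges outside $L$.

\begin{lemma}\label{lem:chi}
If $L\neq H$, there is a nondecreasing homomorphism $\chi\colon G\to\ZZ$ with $\chi(1)=1$ such that $f(\sigma^mx)=f(\sigma^my)=\chi(f)$ for all $f\in G$ and $m\in H\setminus L$.
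\end{lemma}

\begin{proof}
For $m\in H\setminus L$ we have $\partial f(m)=0$. Put $\chi_m(f)=f(\sigma^mx)=f(\sigma^my)$.

We claim that $\chi_m=\chi_{m'}$ when $m'-m\in L$. If not, then after exchanging $m$ and $m'$ if necessary, there is a tight set $I$ with $\ind{I}\in G$ which contains both ends of $m$ and no end of $m'$. Since $I$ is $P$-invariant, the same holds for the edges in $m+P$ and in $m'+P$ respectively. The four cosets $P$, $\rho(\ind{I})$, $m+P$ and $m'+P$ are distinct. As $m'-m\in L$, translating an element of $G$ gives a $P$-invariant tight set $J$ with $\partial J=\ind{m+P}-\ind{m'+P}$. Then
\[\partial(I\cap J)=\ind{m+P}+\varepsilon\ind{P}-\varepsilon'\ind{\rho(\ind{I})}\quad\text{for some }\varepsilon,\varepsilon'\in\{0,1\}.\]
This function has sum zero, so $\varepsilon=0$ and $\varepsilon'=1$. Therefore $\tau_{-m}\ind{I\cap J}$ belongs to $G$ and has image $\rho(\ind{I})-m$. This forces $m\in L$, a contradiction.

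By the claim, for $h\in\rho(f)$ we get
\[\chi_m(f\oplus f')=\chi_m(f)+\chi_{m-h}(f')=\chi_m(f)+\chi_m(f').\]
So each $\chi_m$ is a nondecreasing homomorphism with $\chi_m(1)=1$. For any $m,m'\in H\setminus L$, the homomorphism $\chi_m-\chi_{m'}$ is bounded by $1$ by Lemma~\ref{lem:twovalues}, hence is zero.
\end{proof}

\begin{proposition}\label{prop:key}
A non-trivial indistinguishable asymptotic pair has a closed trail, or an open trail defined on a nonzero group.
\end{proposition}

\begin{proof}
Put $G_0=G$ if $L=H$, and $G_0=\ker\chi$ otherwise. In the second case $G_0$ is an interval of $G$, and $G$ is the direct sum of $G_0$ and the constants. Hence in that case $G_0\neq0$, the map $\rho$ is injective on $G_0$, and $f'<f+1$ for all $f,f'\in G_0$. In both cases we can fix $e\in G_0$ with $0<e<1$.

Let $V\subseteq X$ be clopen. Call $f\in G_0$ a $V$-break if $\partial V$ is not identically zero on $\rho(f)$. Since $\rho$ is injective on each interval $[k,k+1)$, bounded intervals contain finitely many $V$-breaks.

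\smallskip
\emph{Claim. Let $f,f'\in G_0$ satisfy $f<f'<f+1$, with no $V$-break in $(f,f')$. Then $\ind{V}(\sigma^ax)=\ind{V}(\sigma^by)$ for all $a\in\rho(f)$ and $b\in\rho(f')$.}
\smallskip

By \eqref{eq:difference}, $f'-f$ is the indicator of a tight set $I$ which contains all these points $\sigma^ax$ and $\sigma^by$. Let $n$ be an edge with both ends in $I$. Then $n\in L$, since otherwise $\ind{I}(\sigma^nx)=\chi(f')-\chi(f)=0$. Also $n\notin\rho(f)\cup\rho(f')$. So $n\in\rho(f'')$ for some $f''\in G$ with $f<f''<f+1$ and $f''\neq f'$. If $f''>f'$, then $f''-f'$ is the indicator of a set containing $\sigma^ny$. This gives $(f''-f)(\sigma^ny)=2$, contrary to $f''<f+1$. Hence $f''\in(f,f')$ and $\partial V(n)=0$.

Thus no edge joins $I\cap V$ to $I\setminus V$, and
\[\|\partial(I\cap V)\|+\|\partial(I\setminus V)\|=\|\partial I\|=\kappa.\]
One of the two sets must be empty. So $\ind{V}$ is constant on $I$, which proves the claim.

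Choose $f'\in(0,e]$ with no $V$-break in $(0,f')$. The claim for $0$ and $f'$ shows that $\ind{V}(\sigma^px)$ does not depend on $p\in P$. As $V$ is arbitrary, $P$ fixes $x$. The same argument to the left of $0$ shows that $P$ fixes $y$.

Next, there is a homomorphism $\pi\colon G_0\to H$ with $\pi(f)\in\rho(f)$ for all $f$. Indeed, such a lift exists on each finitely generated subgroup of $G_0$, because that subgroup is free abelian. Compactness of the product of finite sets $\prod_{f\in G_0}\rho(f)$ then gives a lift on $G_0$.

Since $P$ fixes $x$ and $y$, the breaks of the maps $u(f)=\ind{V}(\sigma^{\pi(f)}x)$ and $v(f)=\ind{V}(\sigma^{\pi(f)}y)$ are exactly the $V$-breaks. Let $f<f'$ in $G_0$, with no break in $(f,f')$. If $f'<f+1$, then $u(f)=v(f')$ by the claim. Otherwise $G_0=G$, and we get the same equality by subdividing $(f,f')$ at the points $f+k$ and $(f\oplus e)+k$, $k\in\ZZ$, and applying the claim to each piece. So $(u,v)$ is a step pair. Taking for $V$ the sets $\{w\in X:w_m=i\}$, with $m\in\Gamma$ and $i\in\Sigma$, we see that $\pi$ is a trail.

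If $L\neq H$, then $\pi$ is injective and the trail is open. If $L=H$, then $\ker\pi$ is generated by the constant $k\geq1$, where $k$ is the order of $\pi(1)\in P$, and the trail is closed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abelian}}

We identify an open trail of an asymptotic pair $(x,y)$ with an ordered subgroup $K\leq\Gamma$. Each pair $(u_m,v_m)$ then has finitely many breaks. So $u_m$ is constant on some ray $\{g\in K:g\geq s\}$, and $v_m$ is constant on some ray $\{g\in K:g\leq t\}$. These two values depend only on $m+K$, and we denote them by $\bar x_{m+K}$ and $\bar y_{m+K}$. They agree if $m+K$ misses $F$. Thus $(\bar x,\bar y)$ is an asymptotic pair on $\Gamma/K$.

\begin{lemma}\label{lem:quotient}
Let $K$ be an open trail of an indistinguishable asymptotic pair $(x,y)$.
\begin{enumerate}
\item The pair $(\bar x,\bar y)$ is indistinguishable.
\item If $(\bar x,\bar y)$ has a closed trail, then so does $(x,y)$.
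\item If $(\bar x,\bar y)$ has a nonzero open trail, then $(x,y)$ has an open trail which contains $K$ as a proper ordered subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\Sigma^{\Gamma/K}$ as the set of $K$-invariant configurations on $\Gamma$. Every integer-valued local map on it is the restriction of a local map $f$ on $\Sigma^\Gamma$. By Lemma~\ref{lem:local}, the sum of $\partial f$ over a coset telescopes:
\[\sum_{n\in m+K}\partial f(n)=f(\sigma^m\bar x)-f(\sigma^m\bar y).\]
Summing over the cosets proves (1).

Let $\bar\pi\colon\bar G\to\Gamma/K$ be an open or closed trail of $(\bar x,\bar y)$, with step pairs $(\bar u_m,\bar v_m)$. Put
\[G=\{(\bar g,n)\in\bar G\times\Gamma:\bar\pi(\bar g)=n+K\},\qquad\pi(\bar g,n)=n.\]
Declare $(\bar g,n)$ positive if $\bar g>0$, or if $\bar g=0$ and $n$ is positive in $K$. Then $G$ is an ordered group, the fibres of $G\to\bar G$ are intervals ordered like $K$, and $\ker\pi=\ker\bar\pi\times\{0\}$. If $\bar\pi$ is closed, then $\ker\pi$ is generated by an order unit. If $\bar\pi$ is open and $\bar G\neq0$, then $\pi$ is injective and its image properly contains $K$. In either case bounded intervals contain finitely many breaks.

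It remains to check the step condition. Let $s<t$ in $G$ have images $\bar s,\bar t\in\bar G$, and suppose that $(u_m,v_m)$ has no break in $(s,t)$. If $\bar s=\bar t$, then $u_m(s)=v_m(t)$ because $K$ is a trail. Otherwise there is no break after $s$ in its fibre, none before $t$ in its fibre, and none in the fibres in between. The last fact shows that $(\bar u_m,\bar v_m)$ has no break in $(\bar s,\bar t)$. Hence $u_m(s)=\bar u_m(\bar s)=\bar v_m(\bar t)=v_m(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
One direction is Proposition~\ref{prop:easy}. Let $(x,y)$ be indistinguishable, and order its open trails by inclusion of ordered subgroups. The zero subgroup is an open trail. The union of a chain of open trails is an open trail, because any $s<t$ in the union lie in one member of the chain. Zorn's lemma gives a maximal open trail $K$.

By Lemma~\ref{lem:quotient}, the pair $(\bar x,\bar y)$ on $\Gamma/K$ is indistinguishable and has no nonzero open trail. It has a closed trail: the zero map if $\bar x=\bar y$, and the one given by Proposition~\ref{prop:key} otherwise. Lemma~\ref{lem:quotient}(2) completes the proof.
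\end{proof}

\section{Limits of Sturmian configurations on $\ZZ^d$}\label{sec:Zd}

We now express closed trails in $\ZZ^d$ in terms of Sturmian configurations and prove Theorems~\ref{thm:Zd} and~\ref{thm:flip}.

\subsection{Slopes in ordered groups}

Let $G$ be an ordered group with order unit $z$. A \define{generalized slope} is a tuple $\alpha\in(0,z)^r$ such that $z,\alpha_1,\dots,\alpha_r$ is a basis of $G$ over $\ZZ$. Using the floor and ceiling of $G$, the formulas \eqref{eq:sturmian} define configurations $c_\alpha,c'_\alpha$ on $\ZZ^r$. Totally irrational slopes are the case $G\subseteq\RR$, $z=1$.

List $0$, the elements $z-\alpha_i$, and $z$ as $t_0<t_1<\dots<t_{r+1}$. Then
\begin{equation}\label{eq:coding}
c_\alpha(n)=j\iff n\cdot\alpha\in[t_j,t_{j+1})+\ZZ z,\qquad
c'_\alpha(n)=j\iff n\cdot\alpha\in(t_j,t_{j+1}]+\ZZ z.
\end{equation}
So $(c_\alpha,c'_\alpha)$ satisfies the flip condition and has the closed trail $\pi_\alpha(kz+n\cdot\alpha)=n$. In particular it is indistinguishable. For a fixed difference set and a fixed $f$, condition \eqref{eq:balanced} involves finitely many coordinates. Therefore \emph{every limit Sturmian pair is indistinguishable and satisfies the flip condition}, as already observed in \cite{BL}.

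The next lemma rests on the classical approximation of orders on $\ZZ^{r+1}$ by Archimedean ones.

\begin{lemma}\label{lem:limit}
For every generalized slope $\alpha$, the pair $(c_\alpha,c'_\alpha)$ is a limit Sturmian pair.
\end{lemma}

\begin{proof}
Fix a finite set $S\subseteq\ZZ^r$. Let $E\subseteq G$ be a finite set containing $0$, $z$, the $\alpha_i$, and the elements $g$, $\lfloor g\rfloor z$ and $(\lfloor g\rfloor+1)z$ for each $g$ of the form $n\cdot\alpha$ or $n\cdot\alpha+\alpha_i$ with $n\in S$. Let $D$ be the set of positive elements of $E-E$.

No nonempty sum of elements of $D$ is zero. As $D$ consists of lattice points, its convex hull in $G\otimes\RR\cong\RR^{r+1}$ omits $0$. The linear forms which are positive on $D$ therefore form a nonempty open set. Choose one, $\varphi$, whose values on the basis are linearly independent over $\QQ$, and normalize it by $\varphi(z)=1$. It is strictly increasing on $E$. So $\beta=(\varphi(\alpha_i))_i\in(0,1)^r$ is totally irrational, and $(c_\beta,c'_\beta)$ agrees with $(c_\alpha,c'_\alpha)$ on $S$.
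\end{proof}

\begin{lemma}\label{lem:code}
Let $\alpha$ be a generalized slope and let $u,v\colon G\to\Sigma$ be a $z$-periodic step pair. There is a local map $\Phi$ with $u(n\cdot\alpha)=\Phi(\sigma^nc_\alpha)$ and $v(n\cdot\alpha)=\Phi(\sigma^nc'_\alpha)$ for all $n\in\ZZ^r$.
\end{lemma}

\begin{proof}
Consider the set of $t\in G$ for which there is a local map $\phi_t$ such that, for all $n$,
\[\lfloor n\cdot\alpha+t\rfloor-\lfloor n\cdot\alpha\rfloor=\phi_t(\sigma^nc_\alpha),\qquad
\lceil n\cdot\alpha+t\rceil-\lceil n\cdot\alpha\rceil=\phi_t(\sigma^nc'_\alpha).\]
It contains $z$. It contains $\alpha_i$: if $z-\alpha_i=t_j$, take the indicator of $\{w:w_0\geq j\}$. It is a subgroup, as we may take $\phi_{t+t'}=\phi_t+\phi_{t'}\circ\sigma^{\pi_\alpha(t)}$ and $\phi_{-t}=-\phi_t\circ\sigma^{-\pi_\alpha(t)}$. So it is all of $G$.

If $(u,v)$ has no break, take $\Phi$ constant. Otherwise let $s<t$ be consecutive breaks. The map $\phi_{-s}-\phi_{-t}$ indicates at $\sigma^nc_\alpha$ whether $n\cdot\alpha\in[s,t)+\ZZ z$, and at $\sigma^nc'_\alpha$ whether $n\cdot\alpha\in(s,t]+\ZZ z$. On these sets $u$ and $v$, respectively, equal $u(s)$. There are finitely many such intervals modulo $z$, and the corresponding maps together define $\Phi$.
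\end{proof}

\subsection{Uniform recurrence}

\begin{lemma}\label{lem:UR}
Let $\pi\colon G\to\ZZ^d$ be a closed trail of a non-trivial pair $(x,y)$, with $x$ uniformly recurrent. Then $\pi(G)$ has finite index, and $G$ is isomorphic to an ordered subgroup of $\RR$ with $z=1$.
\end{lemma}

\begin{proof}
Since $x$ and $y$ have the same patterns, a period of $x$ is a period of $y$ and preserves $F$. So $x$ has no nonzero period.

The interval $(0,z)$ is nonempty because $x\neq y$. Take any $g$ in it and put $E=\pi((0,g])$. The set $\{m:x_m\neq x_{m+\pi(g)}\}$ is nonempty, hence syndetic. For each $m$ in it, $(u_m,v_m)$ has a break in $(0,g]$, that is, $m\in F-E$. So $E$ is syndetic, and $\pi(G)$ has finite index.

If $kg<z$ for all $k\geq0$, then the translates $E+k\pi(g)=\pi((kg,(k+1)g])$ are pairwise disjoint. This is impossible, as a syndetic set has positive lower density. Hence $G$ is Archimedean. We conclude by H\"older's theorem, which states that every Archimedean ordered group embeds in $\RR$ as an ordered group \cite{Fu}.
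\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Zd} and~\ref{thm:flip}}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Suppose that $(x,y)$ has the stated form. For each local $f$ and each $m$ there is a local $f_m$ with $f(\sigma^{m+\iota(n)}x)=f_m(\sigma^nc)$ and $f(\sigma^{m+\iota(n)}y)=f_m(\sigma^nc')$ for all $n$. As $(c,c')$ is indistinguishable, $\partial f$ has sum zero on every coset of $\iota(\ZZ^r)$. So $(x,y)$ is indistinguishable.

Conversely, let $\pi\colon G\to\ZZ^d$ be a closed trail given by Theorem~\ref{thm:abelian}. Its image is nonzero because $x\neq y$. Choose an isomorphism $\iota\colon\ZZ^r\to\pi(G)$, and let $\alpha_i\in(0,z)$ be the preimage of $\iota(e_i)$. Then $\alpha$ is a generalized slope, and
\[x_{m+\iota(n)}=u_m(n\cdot\alpha),\qquad y_{m+\iota(n)}=v_m(n\cdot\alpha).\]
Lemmas~\ref{lem:limit} and~\ref{lem:code} give the required form with $(c,c')=(c_\alpha,c'_\alpha)$.

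If $x$ is uniformly recurrent, Lemma~\ref{lem:UR} shows that $r=d$ and that $\alpha$ can be identified with a totally irrational real vector. Conversely, assume that $r=d$ and $c=c_\alpha$ with $\alpha$ totally irrational. By \eqref{eq:coding}, a pattern which occurs in $x$ at $m$ also occurs at $m+\iota(n)$ whenever $n\cdot\alpha\in[0,\eta)+\ZZ$, for some $\eta>0$. These positions form a syndetic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
One direction was noted after \eqref{eq:coding}. Let $(x,y)$ be indistinguishable and satisfy the flip condition, and let $\pi$ be a closed trail with image $H$. Let $0=t_0<\dots<t_k=z$ be the breaks of $(u_0,v_0)$ in $[0,z]$, so that $1\leq k=\#(F_d\cap H)\leq d+1$. Modulo $d+1$ we have
\[u_0(t_{j+1})=v_0(t_{j+1})+1=u_0(t_j)+1.\]
As $u_0(0)=u_0(z)=0$, it follows that $k=d+1$ and that $u_0(t_j)=j$ for $j\leq d$. Hence $F_d\subseteq H$ and $H=\ZZ^d$.

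The preimages $\alpha_i\in(0,z)$ of the $e_i$ form a generalized slope, and $t_1,\dots,t_d$ are the elements $z-\alpha_i$. By \eqref{eq:coding} we get $(x,y)=(c_\alpha,c'_\alpha)$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\section{Indistinguishable asymptotic pairs and pattern complexity}\label{sec:complexity}

This section contains the proofs of Theorems~\ref{thm:complexity} and~\ref{thm:MH}. As in \cite{BL}, we follow the patterns while the support grows one site at a time. Here $X$ denotes the orbit closure of a uniformly recurrent $w\in\Sigma^{\ZZ^d}$. All points of $X$ have the same patterns, and we write $\Lcal_S=\Lcal_S(w)$.

\subsection{Graphs of patterns}

Let $x,y\in X$ be a non-trivial asymptotic pair with difference set $F$. For finite $S$, let $\Gcal_S$ be the directed multigraph with vertex set $\Lcal_S$ and edge set $F-S$, in which the edge $n$ has tail $\sigma^ny|_S$ and head $\sigma^nx|_S$. It has no loops. The pair is indistinguishable if and only if in-degree equals out-degree at every vertex of every $\Gcal_S$. It suffices to check this for a family of supports such that every finite set lies in one of them.

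Translation of patterns identifies $\Gcal_{S+h}$ with $\Gcal_S$ and sends the edge $n$ to $n+h$. Put
\[\delta(S)=\#(F-S)-\#\Lcal_S.\]
Degrees, paths, cycles and bridges refer to the underlying undirected multigraph.

\begin{lemma}\label{lem:contract}
There is a box $B_0$ with the following property. If $S$ contains a translate of $B_0$ and $S'=S\cup\{s\}$, then $\delta(S')\leq\delta(S)$. In case of equality, the edges in $(F-S')\setminus(F-S)$ are pairwise disjoint, and restriction of patterns identifies $\Gcal_S$ with the graph obtained from $\Gcal_{S'}$ by contracting them.
\end{lemma}

\begin{proof}
A period of one point of $X$ is a period of all of them, by minimality, and so preserves $F$. Hence no point of $X$ has a nonzero period. By compactness there is a box $B_0$ such that $w'|_{B_0}\neq\sigma^hw'|_{B_0}$ for all $w'\in X$ and all nonzero $h\in F-F$.

Call the edges in $(F-S')\setminus(F-S)$ new. Both ends of a new edge $n$ restrict to $\sigma^nx|_S$. New edges lie in $F-s$, so different new edges give different restrictions. As the restriction map $\Lcal_{S'}\to\Lcal_S$ is onto, $\#\Lcal_{S'}-\#\Lcal_S$ is at least the number of new edges. Equality means that its only fibres with more than one element are the pairs of ends of new edges.
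\end{proof}

\subsection{From complexity to indistinguishability}

\begin{proposition}\label{prop:existence}
Let $F$ be finite and nonempty. Assume that $\#\Lcal_S=\#(F-S)$ holds
\begin{enumerate}
\item[(a)] for all finite $S$ containing a given finite set $S_0$, or
\item[(b)] for all nonempty finite connected $S$, where $d\geq2$ and $F=F_d$.
\end{enumerate}
Then $X$ contains an indistinguishable asymptotic pair with difference set $F$.
\end{proposition}

\begin{proof}
We first construct the pair. Let $B$ be a large cube centred at $0$. For every $F'\subseteq F$ the hypothesis applies to $B\setminus F'$, because this set contains a translate of $S_0$ in case (a) and is connected in case (b). An element $n$ lies in $F-B$ but not in $F-(B\setminus F')$ exactly when $\varnothing\neq(F-n)\cap B\subseteq F'$. For large $B$ this means $F-n\subseteq F'$, that is, $n=0$ and $F'=F$.

So the restriction $\Lcal_B\to\Lcal_{B\setminus F'}$ is injective for $F'\subsetneq F$, but not for $F'=F$. Hence two patterns in $\Lcal_B$ differ exactly on $F$. Letting $B$ grow, compactness gives $x,y\in X$ with difference set $F$.

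Call a finite set \define{admissible} if it contains a translate of $B_0$ and, in addition, contains a translate of $S_0$ in case (a) or is connected in case (b). On admissible sets $\delta=0$, and any two of them lie in a third. If $S\subseteq S'$ are admissible, we can pass from $S$ to $S'$ through admissible sets by adding one site at a time. By Lemma~\ref{lem:contract}, $\Gcal_S$ is obtained from $\Gcal_{S'}$ by contracting disjoint trees, one above each vertex.

We show next that $\Gcal_S$ is a disjoint union of cycles for admissible $S$. An edge of $\Gcal_S$ is a bridge if and only if it is a bridge of $\Gcal_{S'}$. So whether $n$ is a bridge does not depend on the admissible $S$ with $n\in F-S$. By translation, it does not depend on $n$ either. Now $\Gcal_S$ has as many edges as vertices, so it has a cycle. Therefore no edge is a bridge.

There is no isolated vertex either. Indeed, if $\sigma^nx|_S$ were isolated, take an admissible $S'\supseteq S$ with $n\in F-S'$. The tree above that vertex would be a component of $\Gcal_{S'}$ containing the edge $n$, which would then be a bridge. Thus all degrees are at least $2$. Since $\delta(S)=0$, they all equal $2$.

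It remains to check the orientations. If in-degree and out-degree differ at some vertex of $\Gcal_S$, then some vertex $p$ is the head of two edges $a\neq b$. Let $U\subseteq X$ be the cylinder of $p$, let $h=b-a$, and let $U'=\sigma^hU$, which is a cylinder with support $S-h$. Then
\[\partial U=\ind{\{a,b\}}\quad\text{and}\quad\partial U'=\ind{\{b,b+h\}},\]
so $U\neq U'$. Take an admissible $S'\supseteq S\cup(S-h)$. In $\Gcal_{S'}$, each of $U$ and $U'$ corresponds to the vertex set of a tree which contains the head of $b$ and omits its tail. In a disjoint union of cycles, two such sets are nested. So one of $U$ and $\sigma^hU$ strictly contains the other. This is impossible, because $X$ carries an invariant probability measure, and by minimality that measure is positive on nonempty open sets. Hence $(x,y)$ is indistinguishable.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:complexity} and~\ref{thm:MH}}

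\begin{lemma}\label{lem:occurs}
Suppose that $(x,y)$ has a closed trail $\pi$ with image $H$, and that $F-S$ meets $m+H$. Then $\sigma^mx|_S=\sigma^nx|_S$ for some $n\in(F-S)\cap(m+H)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} to the restriction map to $S$. The resulting step pair is $z$-periodic, and its breaks are the $g$ with $m+\pi(g)\in F-S$. Take $n=m+\pi(g)$, where $g$ is the largest break with $g\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
One direction is Proposition~\ref{prop:existence}. Let $x,y\in X$ be indistinguishable with difference set $F$. By Theorem~\ref{thm:abelian} and Lemma~\ref{lem:UR}, the pair has a closed trail whose image $H$ has finite index. Enlarge $B_0$ so that it meets every coset of $H$. If $S$ contains a translate of $B_0$, then $\Gcal_S$ has no isolated vertex by Lemma~\ref{lem:occurs}. Its degrees are even, so
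\[2\delta(S)=\sum_{p\in\Lcal_S}(\deg p-2)\]
is a sum of nonnegative terms. Choose a finite $S_0\supseteq B_0$ which minimizes $\delta$, and call a finite set large if it contains a translate of $S_0$. By Lemma~\ref{lem:contract}, $\delta$ takes a single value $\delta_0\geq0$ on large sets.

Suppose that $\delta_0>0$. For large $S$, the set $Y_S=\{w'\in X:\deg(w'|_S)\geq4\}$ is then closed and nonempty. Contracting an edge whose ends have degrees $k,k'\geq2$ creates a vertex of degree $k+k'-2\geq\max(k,k')$. So $Y_{S'}\subseteq Y_S$ whenever $S\subseteq S'$ are large. The intersection of all $Y_S$ is thus nonempty, closed and invariant, and so equals $X$. Hence all degrees are at least $4$, and $\#\Lcal_S\leq\delta_0$ for all large $S$. But $\#\Lcal_S=\#(F-S)-\delta_0$ is unbounded. Therefore $\delta_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MH}]
By Proposition~\ref{prop:existence}, $X$ contains an indistinguishable pair $(x,y)$ with difference set $F_d$. By Theorem~\ref{thm:abelian} and Lemma~\ref{lem:UR}, it has a closed trail with $G\subseteq\RR$, $z=1$ and image $H$ of finite index. We show that $H=\ZZ^d$ under either hypothesis.

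A periodic step pair cannot have exactly one break $t$ per period, since then $u(t)=v(t+z)=v(t)$. So a coset of $H$ which meets $F_d$ contains at least two of its points. For $d=2$ this forces $F_2\subseteq H$, and so $H=\ZZ^2$.

For any $d$, let $S$ be a box meeting every coset of $H$. By Lemma~\ref{lem:occurs}, at most $\#((F_d-S)\cap(m+H))$ patterns with support $S$ occur in $x$ at positions in $m+H$. By \eqref{eq:complexity}, no such pattern can occur in two different cosets. This defines a factor map $X\to\ZZ^d/H$. So $H=\ZZ^d$ if $X$ has no non-trivial finite factor.

When $H=\ZZ^d$, the preimages $\alpha_i\in(0,1)$ of the $e_i$ form a totally irrational vector, and the breaks of $(u_0,v_0)$ in $[0,1)$ are $0$ and the $1-\alpha_i$. By \eqref{eq:coding}, $x$ is the image of $c_\alpha$ under a map on symbols. This map is a permutation because $\#\Lcal_{\{0\}}=d+1$. As $w$ lies in the orbit closure of $x$, the first assertion follows.

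Now let $d\geq3$. Choose a totally irrational $\alpha$ such that the points $\beta_i=-\alpha_i\in\RR/\ZZ$ satisfy
\[|\beta_1-0.1|<0.01,\qquad|\beta_2-0.3|<0.01,\qquad|\beta_i-0.75|<0.01\quad(i\geq3).\]
Put $\epsilon(n)=n_2+\dots+n_d\in\ZZ/2\ZZ$ and $C_j=\{n\cdot\alpha:n\in F_d,\ \epsilon(n)=j\}\subseteq\RR/\ZZ$, so that
\[C_0=\{0,\beta_1\},\qquad C_1=\{\beta_2,\dots,\beta_d\}.\]
These sets cut the circle into $2$ and $d-1$ arcs of the form $[s,t)$, respectively. Give these $d+1$ arcs distinct labels in $\{0,\dots,d\}$, and let $w_n$ be the label of the arc of $C_{\epsilon(n)}$ which contains $n\cdot\alpha$.

A pattern which occurs in $w$ at $m$ also occurs at $m+n$ whenever $\epsilon(n)=0$ and $n\cdot\alpha\in[0,\eta)$, for some $\eta>0$. So $w$ is uniformly recurrent. The symbol $w_n$ determines $\epsilon(n)$. In a Sturmian configuration, by density, every symbol occurs on both cosets of $\ker\epsilon$. So no relabelling of $w$ is Sturmian.

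To prove \eqref{eq:complexity}, view the circle as the boundary of a disc. We first check that the convex hulls of $C_k$ and $C_{k+\epsilon(e_i)}+\beta_i$ meet, for all $k$ and $i$.
\begin{itemize}
\item The sets $C_0$ and $C_0+\beta_1$ share the point $\beta_1$.
\item For $C_1$ and $C_1+\beta_1$, the chords $\{\beta_2,\beta_3\}$ and $\{\beta_2+\beta_1,\beta_3+\beta_1\}$ cross.
\item For $i\geq2$, the sets $C_1$ and $C_0+\beta_i$ share the point $\beta_i$.
\item For $i\geq2$, the set $C_1+\beta_i$ has points on both sides of the chord $C_0$. It contains $2\beta_i\notin[0,\beta_1]$, and it contains $\beta_2+\beta_l\in(0,\beta_1)$ for some $l\geq3$.
\end{itemize}

Fix a nonempty finite connected $S$ and $j\in\ZZ/2\ZZ$. For $s\in S$ put $K_s=C_{j+\epsilon(s)}-s\cdot\alpha$. When $\epsilon(n)=j$, the pattern $\sigma^nw|_S$ records exactly which arc of each $K_s$ contains $n\cdot\alpha$. It is therefore constant on each arc cut out by
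\[K=\bigcup_{s\in S}K_s=\{n\cdot\alpha:n\in F_d-S,\ \epsilon(n)=j\},\]
and by density each of these $\#K$ arcs is visited.

Join interior points of two different arcs of $K$ by a chord. It has points of $K$ on both sides. By the list above, the convex hulls of $K_s$ and $K_{s'}$ meet whenever $s$ and $s'$ are neighbours. As $S$ is connected, some $K_s$ has points on both sides of the chord. So the two arcs give different patterns. Hence exactly $\#\{n\in F_d-S:\epsilon(n)=j\}$ patterns occur at positions of parity $j$. Different parities give different patterns, and \eqref{eq:complexity} follows.
\end{proof}

\section{Indistinguishable asymptotic pairs on a non-abelian group}\label{sec:nonabelian}

On an arbitrary group $\Gamma$, put $(\sigma^gx)_h=x_{gh}$, so that indistinguishability is still expressed by \eqref{eq:balanced}. A closed trail is now a homomorphism $\pi\colon G\to\Gamma$ from a group with a left-invariant total order, subject to two conditions. Its kernel is generated by a positive central element $z$ such that the intervals $[z^k,z^{k+1})$ cover $G$. For every $m\in\Gamma$, the maps $g\mapsto x_{\pi(g)m}$ and $g\mapsto y_{\pi(g)m}$ form a step pair. Proposition~\ref{prop:easy} holds with the same proof, but its converse does not.

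\begin{proposition}
On $\Gamma=\ZZ\times S_3$ there is an indistinguishable asymptotic pair with no closed trail.
\end{proposition}

\begin{proof}
Let $\gamma=(1,\theta)$, where $\theta$ is a $3$-cycle. Define $x\in\{1,-1,\star\}^\Gamma$ by $x_{(n,s)}=\sgn(s)$ for $n\geq1$ and $x_{(n,s)}=-\sgn(s)$ for $n\leq0$, except that $x$ equals $\star$ at the identity. Put $y_h=x_{\gamma^{-1}h}$. Since $\theta$ is even, $x$ and $y$ agree outside $\{0,1\}\times S_3$.

Let $\xi_{(n,s)}=\sgn(s)$. For $m=(0,s)$ and local $f$, the sum of $\partial f$ over $\langle\gamma\rangle m$ telescopes:
\[\sum_{j\in\ZZ}\Big(f(\sigma^{\gamma^jm}x)-f(\sigma^{\gamma^{j-1}m}x)\Big)=\sgn(s)\big(f(\xi)-f(-\xi)\big).\]
These six cosets partition $\Gamma$ and their contributions cancel. So $(x,y)$ is indistinguishable.

Suppose that $\pi\colon G\to\Gamma$ is a closed trail, and consider the step pair $u=x\circ\pi$, $v=y\circ\pi$. The identity $1_G$ is a break. Let $t$ be the next one. Then $u=\star$ on $[1_G,t)$ and $v=\star$ on $(1_G,t]$. Hence $\pi(t)=\gamma$ and $(1_G,t)$ is empty. By left invariance, $gt$ is the successor of $g$ for every $g\in G$.

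The cosets $g\langle t\rangle$ are therefore intervals, and they form a totally ordered set on which $G$ acts preserving the order. We have $z\notin\langle t\rangle$ because $\gamma$ has infinite order. Also $\langle z\rangle$ has at most $[\Gamma:\langle\gamma\rangle]=6$ orbits on this set. Since the powers of $z$ are unbounded in both directions, the set is ordered like $\ZZ$, and $G$ acts on it by translations. So the stabilizer $\langle t\rangle$ is normal in $G$. Then $\pi(G)$ normalizes $\langle\gamma\rangle$, and so $\pi(G)\subseteq\ZZ\times A_3$.

It follows that on every coset $g\langle t\rangle$ we have $u=v=1$ far to the right and $u=v=-1$ far to the left. A point far to the right in one coset and a point far to the left in the next have no break between them, and they violate the step condition.
\end{proof}

\end{document}
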